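# Exceptional points of the discrete PT-symmetric Coulomb problem at any even dimension

Claude

*Autonomous unpublished manuscript*

## Abstract

The real spectrum of the imaginary Coulomb potential on a lattice of $N=2K$ sites is determined for all $K$. The levels merge in pairs, each pair exactly once, in strict order from the band edges to the centre. The $K$ ovals which they draw survive for every nonincreasing profile of the interaction. For the potentials ${\rm i}\,{\rm sign}(x)|x|^z$ with $z\le0$, the exact asymptotics of the reality threshold is derived. It changes at $z=-3/2$ and $z=-3$, rather than at the value $z=-2$ inferred earlier from numerical data.

## 1 Introduction

A non-Hermitian but ${\cal PT}$-symmetric Hamiltonian may have a real spectrum [1]. If it is also a diagonalizable matrix, a change of inner product makes it Hermitian [2]. Its physical domain ends at exceptional points, where levels merge, and these can rarely be controlled beyond the smallest dimensions.

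Znojil [3] discretized the imaginary Coulomb potential, solved the cases $N=4,6$, and plotted $N=8,14$. He conjectured three things:

- The real spectrum forms a vertical array of circles at every even $N$ and every negative exponent $z$ (see also [4]).
- The Coulomb spectrum is real precisely on one interval of couplings, and fully complex outside a larger one.
- Its reality is first lost by the two lowest levels and their mirror images.

He also argued that reality becomes robust in the continuum limit.

The closest later work is that of Joglekar, Scott and Saxena [5]. They found numerically that the threshold scales as $N^{-z-2}$ for $z>-2$ and is independent of $N$ for $z\le-2$. Analytic treatments exist for special profiles, such as two adjacent impurities [6] and the step $z=0$, for which Luck [7] derived the $N^{-2}$ law and its constant. Other profiles can lose a real spectrum and then regain it [8], so a single interval of reality cannot be taken for granted.

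We prove the three conjectures for all even $N$ and find the asymptotics of both Coulomb thresholds. We also show that the robustness claim of [3] fails, and that the scaling law of [5] must be replaced for $-3\le z\le-3/2$. All proofs are analytic.

## 2 The lattice problem and its real spectrum

Let $H(a)$ be the tridiagonal matrix with off-diagonal elements $-1$ and diagonal

$$
(2-{\rm i}aw_K,\ \dots,\ 2-{\rm i}aw_1,\ 2+{\rm i}aw_1,\ \dots,\ 2+{\rm i}aw_K),\qquad w_1\ge\dots\ge w_K>0 .
$$

The power-law models have $w_l=(2l-1)^z$ with $z\le0$, and the Coulomb model has $z=-1$. We write the energy as $\varepsilon=2-x$, with $x=2\cos\theta$, and set $\omega=N+1$. The unperturbed levels numbered $2j-1$ and $2j$ bound the gap

$$
G_j=\{\theta:\ (2j-1)\pi<\omega\theta<2j\pi\},\qquad j=1,\dots,K .
$$

The $N=4$ example shows the mechanism. With $w_1=1$ and $w_2=w$,

$$
\det(H-\varepsilon)=x^4-3x^2+1+a^2\left[(1+w^2)x^2+2w-w^2\right]+a^4w^2 .
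$$

For $w\le1$ this increases with $|a|$ at every real energy. We shall see that the same is true at all $N$.

**Theorem 1.** *For every nonincreasing profile, the real solutions $(a,\varepsilon)$ of $\det(H(a)-\varepsilon)=0$ form exactly $K$ disjoint smooth ovals. The $j$-th is the double graph $a=\pm g_j(\theta)$ over $\overline{G_j}$. Put*

$$
a_j=\max g_j=a_{K+1-j},\qquad \alpha_N=\min_j a_j,\qquad \beta_N=\max_j a_j .
$$

*The spectrum is real for $|a|\le\alpha_N$ and is not real immediately beyond. It contains no real point iff $|a|>\beta_N$.*

**Theorem 2.** *(i) For $z\le-1$ one has $a_1<a_2<\dots<a_{\lceil K/2\rceil}$.*

*(ii) For $z=-1$, the closed gap $\overline{G_j}$ contains two simple eigenvalues if $|a|<a_j$, one double eigenvalue if $|a|=a_j$, and none if $|a|>a_j$. In particular, the spectrum is real iff $|a|\le a_1$. Moreover, $a_1<3\pi/(N+1)$.*

For large lattices we need the constants

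$$
M(z)=\sum_{l,m\ge1}\big(2\min(l,m)-1\big)^{z+1}\big(2\max(l,m)-1\big)^{z},\qquad
I(k)=\frac1{k^2}\int_0^1y^z\sin^2ky\;dy ,
$$

which are finite for $z<-3/2$ and $z>-3$, respectively.

**Theorem 3.** *As $K\to\infty$,*

$$
\alpha_N\sim\begin{cases}
2^{-z}A(z)\,K^{-z-2}, & -3/2<z\le0,\\[2pt]
[\,2^zI(\pi)\ln K\,]^{-1/3}K^{-1/2}, & z=-3/2,\\[2pt]
[\,2^zI(\pi)M(z)\,]^{-1/3}K^{-1-z/3}, & -3<z<-3/2,\\[2pt]
2\,[\,M(-3)\ln K\,]^{-1/3}, & z=-3,\\[2pt]
\alpha_\infty(z), & z<-3 .
\end{cases}
$$

*The finite positive constants $A(z)$ and $\alpha_\infty(z)$ are defined in Section 5.1.*

**Theorem 4.** *For $z=-1$ one has $\beta_NN^{\beta_N/2}\to8/\pi$. Hence $\beta_N\sim2\ln\ln N/\ln N$.*

## 3 The formalism

### 3.1 Secular determinants

Let $x$ and $a$ be real. Denote by $F_n$ the determinant of the central $2n\times2n$ block of $H-\varepsilon$. It is real by ${\cal PT}$ symmetry. Deleting the first row and column of this block gives a determinant $q_n=P_n+{\rm i}\Delta_n$, and deleting the last ones gives $\bar q_n$. With $F_0=1$, $F_{-1}=-1$ and $q_0=0$, expansion along the outer rows yields

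$$
q_n=(x+{\rm i}aw_n)F_{n-1}-\bar q_{n-1},\qquad
F_n=(x-{\rm i}aw_n)q_n-(x+{\rm i}aw_n)q_{n-1}+F_{n-2}.
$$

Put $\Gamma_n=\Delta_{n-1}+\Delta_n$ and $s_n=aw_n\Gamma_n$. Then

$$
P_n+P_{n-1}=xF_{n-1},\qquad \Delta_n-\Delta_{n-1}=aw_nF_{n-1},\qquad F_n-F_{n-2}=x(P_n-P_{n-1})+s_n. \tag{1}
$$

The Desnanot–Jacobi identity gives a relation of the type familiar for ${\cal PT}$-symmetric transfer matrices [9],

$$
F_nF_{n-1}=P_n^2+\Delta_n^2-1. \tag{2}
$$

Let $U_n=\sin((n+1)\theta)/\sin\theta$, a Chebyshev polynomial in $x$, and let $\Phi_n=U_{n-1}^2$. Substitution, using $U_{n+1}+U_{n-1}=xU_n$, shows that the first and third equations in (1) are solved by

$$
F_n=U_{2n}+R_n,\qquad R_n=\sum_{l\le n}\Phi_{n+1-l}\,s_l,\qquad P_n=U_{2n-1}+\sum_{l\le n}U_{n-l}U_{n-l-1}\,s_l. \tag{3}
$$

The second equation becomes

$$
\Delta_n=a\sigma_n+a\sum_{l\le n}w_lR_{l-1}=a\sigma_n+a\sum_{j<n}s_jT_{j,n},\qquad T_{j,n}=\sum_{i=1}^{n-j}w_{j+i}\Phi_i . \tag{4}
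$$

Here, by Fejér's identity $U_{2l-2}=\Phi_l-\Phi_{l-1}$,

$$
\sigma_n=\sum_{l\le n}w_lU_{2l-2}=w_n\Phi_n+\sum_{l<n}(w_l-w_{l+1})\Phi_l\ \ge0. \tag{5}
$$

Induction on $n$ in (3)–(5) proves the following.

**Lemma 1.** *For every real $x$, the polynomials $\Delta_n$, $s_n$, $R_n$ in $a$ vanish at $a=0$ and have nonnegative coefficients. The first is odd in $a$ and the other two are even. All three are even in $x$.*

From now on $a\ge0$, and $F,P,\Delta$ stand for $F_K,P_K,\Delta_K$. The leading coefficients of $F$ and $\Delta$ in $a$ are products of the $w_l$. Hence both increase strictly to infinity with $a$, and $F_a>0$ for $a>0$. The evenness in $x$ allows us to assume $\theta\le\pi/2$ whenever convenient.

### 3.2 Ovals

*Proof of Theorem 1.* The polynomial $U_{2K}$ has simple zeros and is negative exactly on the gaps. So $F=0$ has one positive root $a=g_j(\theta)$ for $\theta\in G_j$, only the root $a=0$ at the ends of a gap, and no root at other real energies. The gradient of $F$ does not vanish on this set. This gives the ovals and the statement about $\beta_N$.

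If $a<\alpha_N$, then $F$ is negative somewhere in each gap and nonnegative at its ends. Each closed gap therefore holds two distinct roots, which accounts for all $2K$. By continuity, each holds exactly two at $a=\alpha_N$, counted with multiplicity. For slightly larger $a$, two roots remain near a gap with $a_j=\alpha_N$, and they cannot be real. ∎

The next observation reduces most questions about the heights $a_j$ to the positive polynomial $\Delta$.

**Lemma 2.** *On the upper half of every oval one has $\Delta\le1$, with equality at some point.*

*Proof.* By (2), $P^2+\Delta^2=1$ on the oval. At the two ends of the gap, $P=U_{2K-1}=-\cos\omega\theta$ takes the values $1$ and $-1$. So $P$ vanishes in between. ∎

## 4 The Coulomb potential

### 4.1 A trigonometric sum

Let $0<\theta\le\pi/2$ and $t_l=(2l-1)\theta$. Define

$$
\Sigma_n=\sum_{l\le n}\frac{\sin t_l}{2l-1}=\int_0^\theta\frac{\sin2n\phi}{2\sin\phi}\,d\phi,\qquad B_m=\Sigma_{m-1}+\Sigma_m,\qquad b_m=\frac{B_m}{2m-1}.
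$$

Note that $dB_m/d\theta=\sin t_m\cot\theta$, and that $\sigma_n=\Sigma_n/\sin\theta$ in the Coulomb model.

**Lemma 3.**

*(a) $0\le\Sigma_n\le1$, and $\Sigma_n\ge2/3$ if $\theta\ge\pi/(2n+1)$.*

*(b) $B_1=\sin t_1$, and $B_m>\sin t_m$ for $m\ge2$.*

*(c) The sequence $b_m$ is nonincreasing.*

*Proof.* (a) The case $n=1$ is clear. For $n\ge2$, the lobes of the integrand alternate in sign and decrease in size. So $\Sigma_n\ge0$, its maximum is at $\pi/2n$, and its minimum beyond that point is at $\pi/n$.

Put $\chi_n(u)=1/(4n\sin(u/2n))$. Since $\chi_n\le\chi_1$ on $(0,\pi)$, the maximum is at most $\int_0^\pi\chi_1(u)\sin u\,du=1$. The minimum equals

$$
\int_0^\pi[\chi_n(u)-\chi_n(u+\pi)]\sin u\,du .
$$

It increases with $n$, because $1/\sin y-1/y$ has nonnegative Taylor coefficients. At $n=2$ it equals $2/3$. Finally, on $[\pi/(2n+1),\pi/2n]$ we have $\Sigma_n\ge\frac12\int_0^2u^{-1}\sin u\,du\ge7/9$.

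(b) If $t_m>\pi$, then (a) gives $B_m\ge4/3$. For $0<t_m<\pi$, the derivative of $B_m-\sin t_m$ is $\sin t_m\,[\cot\theta-(2m-1)\cot t_m]$. It is positive because $u\cot u$ decreases on $(0,\pi)$.

(c) By (b),

$$
(2m+1)b_{m+1}-(2m-1)b_m=\frac{\sin t_m}{2m-1}+\frac{\sin t_{m+1}}{2m+1}\le b_m+b_{m+1}. \qquad ∎
$$

### 4.2 The order of the mergers

*Proof of Theorem 2(i).* Let $\sum'$ denote a sum whose last term is halved. Equation (4) gives

$$
\Gamma_n=2a\,{\sum_{l\le n}}'w_lU_{2l-2}+2a^2\sum_{j<n}w_j\Gamma_j\,{\sum_{i\le n-j}}'w_{j+i}\Phi_i. \tag{6}
$$

We show that both primed sums are nonincreasing in $\theta$ on $(0,\pi/2]$.

Let $r_1,\dots,r_n$ be positive, nonincreasing and convex, with differences $\delta_m=r_m-r_{m+1}$. For any sequence $c_i$,

$$
{\sum_{i\le n}}'r_ic_i=\sum_{m\le n}\lambda_m{\sum_{i\le m}}'c_i ,
$$

where $\lambda_n=r_n>0$ and $\lambda_m=2(\delta_m-\delta_{m+1}+\dots\pm\delta_{n-1})\ge0$ for $m<n$. Apply this with $r_l=(2l-1)^{z+1}$ in the first sum and $r_i=w_{j+i}$ in the second. It remains to consider

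$$
{\sum_{l\le m}}'\frac{U_{2l-2}}{2l-1}=\frac{B_m}{2\sin\theta},\qquad {\sum_{i\le m}}'\Phi_i=\frac{2m-\sin2m\theta\cot\theta}{4\sin^2\theta}.
$$

The first function has derivative $\cos\theta\,(\sin t_m-B_m)/(2\sin^2\theta)$. By Lemma 3(b) it is nonincreasing, and strictly decreasing for $m\ge2$.

The derivative of the second has the sign of $h(m\phi)-mh(\phi)$, where $\phi=2\theta$ and $h(\phi)=\sin\phi/(2+\cos\phi)$. The function $h$ is odd and $2\pi$-periodic. On $[0,\pi]$ it is concave, vanishes at the ends, and peaks at $2\pi/3$. By concavity, $mh(\phi)\ge\max h$ except in two cases.

- If $m\phi\le2\pi/3$, concavity gives $h(m\phi)\le mh(\phi)$ directly.
- If $m(\pi-\phi)\le\pi/3$, then $h(m\phi)\le0$ for even $m$. For odd $m$, concavity gives $h(m\phi)=h(\pi-m(\pi-\phi))\le mh(\phi)$.

So the second function is nonincreasing too. By induction in (6), $\Gamma_{K+1}$ is strictly decreasing on $(0,\pi/2]$ for $a>0$. On the ovals, (1) gives $\Gamma_{K+1}=2\Delta$.

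Let $j<\lceil K/2\rceil$, and let $(\theta,a_j)$ be a top of oval $j$. By Lemma 2 and reflection, oval $j+1$ has a point $(\theta',a')$ with $\Delta=1$ and $\theta<\theta'\le\pi/2$. Then

$$
\Gamma_{K+1}(\theta',a_j)<\Gamma_{K+1}(\theta,a_j)\le2=\Gamma_{K+1}(\theta',a').
$$

Hence $a_j<a'\le a_{j+1}$. ∎

### 4.3 The uniqueness of the mergers

Now let $z=-1$. Coulomb recurrences are known to be related to the Pollaczek polynomials [10], which suggests looking for differential relations. Put

$$
{\cal D}=a\,\partial_a,\qquad {\cal L}=\sin\theta\,\partial_\theta+\cos\theta\,{\cal D}.
$$

**Lemma 4.** *For $n\ge0$,*

$$
{\cal L}F_n=nxF_n-(2n+1)P_n,\qquad 2{\cal L}\Delta_n=aP_n,\qquad 2{\cal L}P_n=(2n-1)F_n-(2n+1)F_{n-1}-a\Delta_n .
$$

*Proof.* The case $n=0$ is immediate. Assume the relations at $n-1$, and put $\nu=2n-1$. We use (1) together with $2{\cal L}x=x^2-4$ and $2{\cal L}a=ax$. This gives

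$$
2{\cal L}\Delta_n=aP_{n-1}+a(xF_{n-1}-2P_{n-1})=aP_n,
$$

$$
2{\cal L}P_n=\nu(x^2F_{n-1}-2xP_{n-1}+F_{n-2})-(\nu+2)F_{n-1}+a\Delta_{n-1}.
$$

By (1), the first term on the right equals $\nu F_n-a\Gamma_n$, which proves the third relation. Finally, apply ${\cal L}$ to (2) and use ${\cal L}F_{n-1}=-nxF_{n-1}+\nu P_n$. The result is the first relation multiplied by the nonzero polynomial $F_{n-1}$. ∎

*Proof of Theorem 2(ii).* We show that $F=F_\theta=0$ implies $F_{\theta\theta}>0$. Every critical point of $g_j$ is then a nondegenerate maximum, so there is only one, and the count of eigenvalues follows. Take such a point with $a>0$ and $\theta\le\pi/2$. Write $c=\cos\theta$ and $\omega\theta=(2j-1)\pi+u$, where $0<u<\pi$.

*Step 1: the second derivative.* By Lemma 4,

$$
\sin\theta\,F_\theta=2KcF-c\,{\cal D}F-\omega P .
$$

So at our point $p:=-P=c\,{\cal D}F/\omega\ge0$. Differentiate the displayed identity in $\theta$, and eliminate ${\cal D}F_\theta$ and $P_\theta$ by Lemma 4. At our point,

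$$
\sin^2\theta\,F_{\theta\theta}=(\sin^2\theta-2Kc^2){\cal D}F+c^2{\cal D}^2F+2\omega c\,{\cal D}P+\tfrac\omega2(\omega F_{K-1}+a\Delta).
$$

Equation (2) gives $F_{K-1}{\cal D}F=2P\,{\cal D}P+2\Delta\,{\cal D}\Delta$ there. In terms of $Q=cF-P$ we obtain

$$
\sin^2\theta\,F_{\theta\theta}={\cal D}F+c^2{\cal D}^2F+\omega^2\frac{\Delta\,{\cal D}\Delta}{{\cal D}F}-\omega c\,{\cal D}Q+\tfrac\omega2a\Delta .
$$

This is positive if $c=0$. Otherwise $p>0$. By Lemma 1, ${\cal D}^2F\ge2{\cal D}F$, so the first two terms add up to at least $3\omega cp$. It therefore suffices to prove

$$
\Xi:=3p+\Delta\,{\cal D}\Delta/p-{\cal D}Q\ \ge0 .
$$

*Step 2: homogeneous parts.* Let a superscript $(n)$ denote the part of degree $n$ in $a$. Put

$$
d=\Delta^{(1)}=\frac{a\Sigma_K}{\sin\theta},\qquad X={\cal D}\Delta-\Delta=\sum_{n\ge3}(n-1)\Delta^{(n)}\ge0 .
$$

From (3),

$$
Q=-\cos u+\sum_{n\ \rm odd}Q_n(u),\qquad Q_n(v):=\frac a{2\sin\theta}\sum_{l\le K}w_l\Gamma_l^{(n)}\sin(t_l-v).
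$$

Here $Q_n$ has degree $n+1$. Since $Q=p$ and $\Delta^2=1-p^2$ at our point,

$$
\Xi=\frac{1+\Delta X}p-2\cos u-\sum_{n\ge3}(n-1)Q_n(u). \tag{7}
$$

We claim that

$$
Q_n(v)\le d\,\Delta^{(n)}\qquad\text{for } n\ge3 \text{ and } v\in\{0\}\cup[\pi/2,\pi]. \tag{8}
$$

By (4), $\Gamma_l^{(n)}$ is nondecreasing in $l$, vanishes at $l=1$, and is at most $2\Delta^{(n)}$. So it is enough to bound each tail $\sum_{l=m}^Kw_l\sin(t_l-v)$, with $m\ge2$, by $\Sigma_K$.

For $v=0$ this follows from $\Sigma_{m-1}\ge0$. For $v\in[\pi/2,\pi]$, discard the terms with $t_l\le\pi/2$, which are nonpositive. Sums of consecutive sines are bounded by $1/\sin\theta$. Abel summation therefore bounds the remaining terms by

$$
\frac{\min(1/3,\ 2\theta/\pi)}{\sin\theta}\le\frac23\le\Sigma_K .
$$

This proves (8). If $u\ge\pi/2$, then (7) gives $\Xi\ge1/p+X(\Delta/p-d)>0$.

*Step 3: the case $u<\pi/2$.* We use $Q_n(u)=Q_n(0)\cos u+Q_n(\pi/2)\sin u$. By (7) and (8),

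$$
\Xi\ge1/p-2+X(\Delta/p-\sqrt2\,d).
$$

It remains to show that $p\le1/2$.

The sum defining $Q_1(0)$ telescopes to $d^2/2$. By (8), $\sum_nQ_n(0)\le d^2/2+d(\Delta-d)\le\Delta^2/2<1$.

Next, $Q_1(\pi/2)=-d^2Y/(2\Sigma_K^2)$, where $Y=\sum_{l\le K}b_l\cos t_l$. The partial sums of $\cos t_l$ equal $\sin2l\theta/(2\sin\theta)$, and they are nonnegative while $2l\theta\le\pi$. Let $m\ge2$ be the first integer with $2m\theta>\pi$, so that $t_m>3\pi/4$. Abel summation and Lemma 3(a),(c) give

$$
-Y\le\frac{b_m}{2\sin\theta}\le\frac{\min(1/3,\ 4\theta/3\pi)}{\sin\theta}\le\frac{\sqrt2}3<\frac12 .
$$

Thus $Q_1(\pi/2)\le\frac9{16}d^2$, and

$$
\sum_nQ_n(\pi/2)\le\tfrac9{16}d^2+d(\Delta-d)\le\tfrac23\Delta^2 .
$$

Consequently $p=Q\le\frac23(1-p^2)$, that is, $p\le1/2$.

Finally, at the top of the first oval, $1\ge\Delta\ge d\ge2a_1/(3\sin\theta)$ with $\theta<2\pi/\omega$. Hence $a_1<3\pi/\omega$. ∎

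## 5 Large lattices

### 5.1 The first exceptional point

*Proof of Theorem 3.* Introduce

$$
\sigma^0_n=\sum_{l\le n}(2l-1)w_l,\quad T_n=\sum_{l\le n}l^2w_l,\quad M_n=\sum_{l\le n}w_l(\sigma^0_{l-1}+\sigma^0_l),\quad C_n=\sum_{l\le n}s_l .
$$

Since $|U_{n-1}|\le n$, equation (4) gives $\Delta_n\le a\sigma_n^0+aT_nC_{n-1}$. Hence

$$
C_n-C_{n-1}\le a^2(M_n-M_{n-1})+2a^2w_nT_nC_{n-1}.
$$

We also have $\sum_{l\le n}w_lT_l\le(\sigma_n^0)^2$. The discrete Gronwall inequality yields

$$
C_n\le a^2M_n\exp\!\big(2(a\sigma_n^0)^2\big). \tag{9}
$$

If $\theta\le\pi/2$ and $K\theta\to\infty$, the bound $|U_{n-1}|\le\min(n,1/\sin\theta)$ and dominated convergence give

$$
\max_jT_{j,K}=o(K^{z+3})\quad(z>-3),\qquad \sigma_K=o(K^{z+2})\quad(z>-2). \tag{10}
$$

Below we pass to subsequences along which $K\theta\to k\in[\pi/2,\infty]$.

**The range $-3/2<z\le0$.** Put $a=2^{-z}AK^{-z-2}$, with $A$ bounded. By (9), with $y=n/K$,

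$$
\Delta_n=O(y^{z+2}),\qquad F_n/K=O(y),\qquad K^2s_n=O(y^{2z+2}).
$$

Let $k<\infty$. Order by order in $A$, the sums for $\Delta_n$ and $F_n/K$ in (1) and (3) are Riemann sums. They are dominated by a multiple of the integrable function $1+t^{2z+2}$. The tails of the series in $A$ are uniformly small, because the coefficients are nonnegative and the same bounds hold at $2A$. Therefore $F/K\to f(1)$, where $f$ is the power-series solution of

$$
\delta(y)=A\int_0^yt^zf(t)\,dt,\qquad f(y)=\frac{\sin2ky}k+\frac{2A}{k^2}\int_0^yt^z\sin^2\!\big(k(y-t)\big)\,\delta(t)\,dt .
$$

In $f(1)$, all positive powers of $A$ have nonnegative coefficients, and that of $A^2$ is strictly positive. So there is a unique $A_j>0$ at which the minimum of $f(1)$ over $k\in[(j-\frac12)\pi,j\pi]$ vanishes. It follows that $2^zK^{z+2}a_j\to A_j$ for each fixed $j$.

If $k=\infty$, then (4), (9) and (10) give $\Delta\to0$. By Lemma 2, the index $j\le\lceil K/2\rceil$ of an oval of height $\alpha_N$ must therefore stay bounded. This proves the claim, with $A(z)=\min_jA_j$. For $z\le-1$, Theorem 2(i) gives $A(z)=A_1$.

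**The range $-3<z\le-3/2$.** Here $M_K\to M(z)$, except that $M_K\sim\ln K$ at $z=-3/2$. The claimed value of $\alpha_N$ is thus asymptotic to

$$
a_*=[\,2^zI(\pi)M_KK^{z+3}\,]^{-1/3}.
$$

Let $a=O(a_*)$. Then $a\sigma_K^0\to0$, and (9) gives $C_K\le(1+o(1))a^2M_K$.

Suppose $k<\infty$, and put $J=\lfloor K/\ln K\rfloor$. Since $J\theta\to0$ and $M_J\sim M_K$, the inequality $\Delta_l\ge a\sigma_l$ gives $C_J\ge(1-o(1))a^2M_K$. So the terms with $j\le J$ carry all but a vanishing fraction of $\sum_js_j$. For these $j$ we have $T_{j,K}\sim2^zK^{z+3}I(k)$ uniformly, while $T_{j,K}=O(K^{z+3})$ for all $j$. By (4),

$$
\Delta=(a/a_*)^3\,I(k)/I(\pi)+o(1). \tag{11}
$$

By (10), this also holds for $k=\infty$, with $I(\infty)=0$.

Suppose in addition that $F=0$, $k<\infty$, and $a/a_*$ is bounded away from zero. Then (3) gives

$$
2K+1\ge-U_{2K}=R_K\ge K^2a^2M_K\big(k^{-2}\sin^2k+o(1)\big).
$$

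Since $Ka_*^2M_K\to\infty$, this forces $k\in\pi\mathbb N$.

If the first oval reached $a=(1+\epsilon)a_*$ for infinitely many $K$, we would have $k=\pi$. Then (11) would contradict $\Delta\le1$. Hence $\alpha_N\le(1+o(1))a_*$.

Conversely, take a point with $\Delta=1$ on an oval of height $\alpha_N$. By (11), $k$ is finite and $a/a_*$ is bounded away from zero, so $k=j\pi$. Since $|\sin j\pi y|\le j\sin\pi y$ on $[0,1]$, we have $I(j\pi)\le I(\pi)$. Equation (11) now gives $\alpha_N\ge a\ge(1-o(1))a_*$.

**The case $z=-3$.** Let $a_*=2[M(-3)\ln K]^{-1/3}$ and $a=O(a_*)$. Again $a\sigma_K^0\to0$. For all $j$ and $\theta$ we have $T_{j,K}\le T_K\sim\frac18\ln K$. So (4) and (9) give $\Delta\le(a/a_*)^3+o(1)$ everywhere.

On $G_1$, for each fixed $j$, the terms with $i\le K/\ln K$ show that $T_{j,K}\sim\frac18\ln K$. Also $C_j\ge(1-o(1))a^2M_j$. Letting $j$ grow gives $\Delta=(a/a_*)^3+o(1)$ on $G_1$. Lemma 2 completes this case.

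**The range $z<-3$.** Now $\sigma_n^0$, $T_n$ and $M_n$ are bounded. By (9), the polynomials $\Delta_n|_{\theta=0}$ increase coefficientwise to an entire function $\Delta_\infty(a)\ge a$. Define $\alpha_\infty$ as the positive root of $\Delta_\infty=1$.

Induction in (4) gives $\Delta\le\Delta_\infty$ at every real $\theta$. So $\alpha_N\ge\alpha_\infty$ by Lemma 2. Since $R_{l-1}\le l^2C_K$, we also have $|\Delta_K-\Delta_n|=O(\sum_{l>n}l^2w_l)$ uniformly in $K\ge n$ and $\theta$. Hence $\Delta\to\Delta_\infty$ on $G_1$, and Lemma 2 gives $\limsup a_1\le\alpha_\infty$. ∎

### 5.2 The last exceptional point

*Proof of Theorem 4.* By Theorem 2(i), $\beta_N$ is the height of a central oval, on which $\theta=\pi/2+O(1/K)$. Put $\eta=a/\sin\theta$ and $W_n=\sum_{l\le n}w_l=\frac12\ln n+O(1)$. Assume $a^2W_K\to0$.

We use $\Sigma_\infty=\pi/4$ and $\sum_{i\le m}\Phi_i=m/(2\sin^2\theta)+O(1)$. Abel summation gives

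$$
a\sigma_n=\tfrac\pi4\eta+O(aw_n),\qquad T_{j,n}=\frac{W_n-W_j}{2\sin^2\theta}+O(w_j).
$$

Write (4) as $\Delta_n=a\sigma_n+({\cal K}\Delta)_n$. The matrix ${\cal K}$ is strictly triangular and has nonnegative entries. Put

$$
\hat y(s)=\tfrac\pi4\eta\cosh\eta s,\qquad y_n=a\sigma_n+\hat y(W_n)-\tfrac\pi4\eta,\qquad y_0=0 .
$$

For $\eta\le1$ and $s\in[W_{j-1},W_j]$, we have $\hat y(s)=O(aj^{1/2})$ and $y_{j-1}+y_j=2\hat y(s)+O(aj^{-1/2})$. Since $\sum_jw_jj^{-1/2}$ converges, it follows uniformly in $n\le K$ that

$$
({\cal K}y)_n=\eta^2\int_0^{W_n}(W_n-s)\hat y(s)\,ds+O(a^3W_K)=y_n-a\sigma_n+O(a^3W_K).
$$

By (5), $\sigma_n\ge w_1-w_2=2/3$. The inverse of $1-{\cal K}$ preserves positivity, so $|y_n-\Delta_n|\le O(a^2W_K)\,\Delta_n$. Thus, throughout the central gap,

$$
\Delta\sim\tfrac\pi4\,a\cosh(aW_K).
$$

Let $a_\pm$ be the couplings at which the right side equals $1\pm\epsilon$. They are $O(\ln W_K/W_K)$, so they satisfy our assumption. By Lemma 2, $a_-<\beta_N<a_+$ for large $K$. Therefore $\frac\pi4\beta_N\cosh(\beta_NW_K)\to1$.

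As $\beta_N\to0$ and $\beta_NW_K\to\infty$, we have $2\cosh(\beta_NW_K)\sim N^{\beta_N/2}$. This proves the limit, and taking logarithms gives the second statement. ∎

## 6 Discussion

A double eigenvalue of $H(a)$ always forms a Jordan block, since the off-diagonal elements do not vanish. For the Coulomb lattice, Theorem 2 therefore settles the Hermitization problem of [3] in the following sense: a positive metric $\Theta$ with $H^\dagger\Theta=\Theta H$ exists iff $|a|<a_1$.

The discretization of $V(x)={\rm i}Z/x$ on $(-\Lambda,\Lambda)$ used in [3] gives $a=4Z\Lambda/(N+1)$. This decreases at the same rate as $\alpha_N$, so refining the grid does not guarantee reality. For $Z\Lambda\ge3\pi/4$ the spectrum is not real at any even $N$. For large $N$ it is real when $0\le Z\Lambda<A(-1)$, and it is not real when $Z\Lambda>A(-1)$. The numerical estimate of this constant in [5] is about $1.11$.

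Theorem 3 confirms the law of [5] for $-3/2<z\le0$ and for $z<-3$, and contradicts it in between. The continuum threshold $\lim2^zK^{z+2}\alpha_N$ already vanishes for $-2<z\le-3/2$. The lattice threshold still tends to zero for $-3\le z\le-2$.

The proof suggests an interpretation. At $z=-3/2$ the primitive of the potential ceases to be square integrable, which is the limit of the theory of distributional potentials [11]. Below this value, the central sites act at second order as a real barrier of strength $a^2M$. The barrier brings the paired levels close together, and the tail of the potential makes them merge. This accounts for the cube in (11).

Two questions remain open. The absence of re-entrance has been proved only at $z=-1$, so for other profiles $\alpha_N$ is known only to mark the first loss of reality. The ordering of the mergers has been proved only for $z\le-1$.
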